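\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Rolling Optical Lattices into Exact Cylinders and Seamless Tori\\ for Quantum Hall Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that free-space light can roll any state-independent planar optical lattice into a cylinder of arbitrary length and chirality. Two Bessel beams per Fourier harmonic reproduce the planar potential exactly on the surface, and turn its translation symmetries into exact screw symmetries. We determine how the least laser power needed for a harmonic grows with the radius, among all solutions of Maxwell's equations. The construction attains this growth, and for the azimuthal lattice it also attains the sharp constant. Three pairs of beams give a Hofstadter cylinder whose tunnelling, magnetic flux and Laughlin probe flux are the same on every ring, without correcting beams. Bending the beams closes the lattice into a seamless torus, with an error almost inversely proportional to its major radius.
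\end{abstract}
\maketitle

\emph{Introduction. --}
Boundary conditions expose properties of a quantum Hall system that a flat sample hides. On a cylinder an axial flux pumps a quantized charge between the edges \cite{Laughlin}, and on a torus fractional states become degenerate \cite{WenNiu}. Cold atoms have been placed on Hall cylinders by using internal states as lattice sites \cite{Celi,Fabre}. Interactions are then nonlocal in the synthetic direction and favor density waves over the Laughlin liquid \cite{Saito,Geraghty}.

\L\k{a}cki \emph{et al.} \cite{Lacki} proposed a cylinder in real space, made of tightly focused Laguerre-Gauss beams. These beams diverge away from the focus, so the rings are inequivalent. Their example has 11 rings of 120 sites, needs numerically optimized beams to level the on-site energies, and retains a variation of the azimuthal tunnelling and of the probe flux. Budich \emph{et al.} \cite{Budich} extended the approach to ring-shaped wires, including two nested cylinders joined at their ends. Kim \emph{et al.} \cite{Kim} designed a torus from a punctured bilayer joined along its edges. Helical and circular lattices have been proposed with Laguerre-Gauss beams \cite{Bhattacharya}, with nanofibers \cite{Phelan} and, closest to our work, with vector Bessel beams \cite{Volke}. These works treat particular lattices. To our knowledge, it has not been determined which lattices light can put on a cylinder, or at what cost.

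Our main application is the Hofstadter model
\be
H_0=-\sum_{j,n}\left(t_z e^{i\Phi_r j}a^\dag_{j,n+1}a_{j,n}
+t_\phi\, a^\dag_{j+1,n}a_{j,n}\right)+\text{h.c.},
\label{eq:H0}
\ee
where $n$ labels rings, $j$ labels the $2l$ sites of a ring, and $\Phi_r$ is the flux per plaquette. We obtain it with $t_z$, $t_\phi$ and $\Phi_r$ independent of position, for any number of rings.

We answer two questions. First, we show that every planar potential within the diffraction limit can be reproduced exactly on a cylinder (Theorem~\ref{th:roll}). Second, we find the least power with which any free-space field can do this on a large cylinder, and show that our beams reach it (Theorem~\ref{th:power}). We then apply these results to Eq.~\eqref{eq:H0} and to Laughlin's pump, and close the cylinder into a torus (Theorem~\ref{th:torus}). The longer proofs are in the Supplementary Material (SM).\\

\emph{Cylindrical optical lattices. --}
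As in Ref.~\cite{Lacki}, far-detuned light of wavenumber $k=2\pi/\lambda$ creates the potential $V=\alpha|\E|^2$. We choose units in which $|\E|^2$ is the intensity. Potentials from beams with slightly offset frequencies add, and we neglect the effect of these offsets and of slow modulations on $k$.

In cylindrical coordinates $(\rho,\phi,z)$, consider the transverse-electric Bessel beams \cite{Durnin,Bouchal}
\begin{align}
\B_{l,q}&=e^{il\phi+iqz}\left[\frac{lJ_l(x)}{x}\,\hat{\bm\rho}+iJ_l'(x)\,\hat{\bm\phi}\right]
\nonumber\\
&=\frac{e^{iqz}}{\sqrt2}\sum_{\pm}J_{l\mp1}(x)\,e^{i(l\mp1)\phi}\,\mathbf e_\pm .
\label{eq:B}
\end{align}
Here $l$ is an integer, $|q|<k$, $\kappa=\sqrt{k^2-q^2}$, $x=\kappa\rho$, and $\mathbf e_\pm=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$. The first form is divergence free, and the second shows that each Cartesian component solves the Helmholtz equation. Thus $\B_{l,q}$ is an exact Maxwell field. It is obtained by focusing an azimuthally polarized ring of light with phase winding $l$, at the cone angle $\sin\theta=\kappa/k$.

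Write the planar lattice as a finite sum
\be
V_{\rm pl}(X,z,t)=\sum_{\G}V_\G(t)\,e^{i(G_\phi X+Qz)}+\text{c.c.},
\label{eq:planar}
\ee
with one representative $\G=(G_\phi,Q)\ne0$ of each pair $\pm\G$. We orient the $X$ axis along any period of the lattice and call the length of that period $2\pi R$. Every $M=RG_\phi$ is then an integer. The choice of period sets the chirality, as for a carbon nanotube.

\begin{theorem}\label{th:roll}
Suppose $|Q|<2k$ for every harmonic. Then one pair of beams \eqref{eq:B} per harmonic creates the potential
\be
V=U(\rho,t)+\sum_\G\left[f_\G(\rho)V_\G(t)e^{i(M\phi+Qz)}+{\rm c.c.}\right],
\label{eq:V}
\ee
with real $f_\G$ and $f_\G(R)=1$. On the whole cylinder $\rho=R$, it equals $V_{\rm pl}(R\phi,z,t)$ up to a spatial constant. Every translation symmetry of $V_{\rm pl}$, possibly combined with a time shift, becomes an exact screw symmetry of $V$ in three dimensions.
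\end{theorem}

\begin{proof}
Take $\E=a_1\B_{l_1,q_1}+a_2\B_{l_2,q_2}$ with $l_1-l_2=M$ and $q_1-q_2=Q$. The intensity of each beam depends only on $\rho$. Their interference term is $a_1a_2^*w(\rho)e^{i(M\phi+Qz)}+\text{c.c.}$, where
\be
w(\rho)=\tfrac12\sum_\pm J_{l_1\pm1}(\kappa_1\rho)\,J_{l_2\pm1}(\kappa_2\rho).
\label{eq:w}
\ee
We can always arrange $w(R)\neq0$. For example, $q_1=-q_2=Q/2$ and $l_1,l_2>kR+1$ make all four factors positive. Set $|a_1|=|a_2|$ and $\alpha a_1a_2^*w(R)=V_\G$, and give each pair its own frequency offset. This yields Eq.~\eqref{eq:V} with $f_\G=w(\rho)/w(R)$. A symmetry of $V_{\rm pl}$ preserves each Fourier term separately. It therefore preserves each $|V_\G(t)|$, and with them $U$.
\end{proof}

The excluded harmonic $\G=2k\hat{\mathbf z}$ is the usual axial standing wave. As an example of the theorem, the honeycomb potential has three harmonics, so three pairs roll it into an optical nanotube. For the $(n_1,n_2)$ tube, their angular momenta differ by $n_1$, $n_2$ and $n_1+n_2$.

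Radial confinement can be supplied by a blue-detuned beam $\B_{0,q}$. Its intensity $J_1^2(\kappa\rho)$ vanishes on the cylinder when $\kappa R$ is a zero of $J_1$. This shell plays the role of the standing wave that defines the layers of a planar experiment. For a stiff shell the kinetic energy reduces to the planar one, up to a constant \cite{daCosta}. The single-particle Hamiltonian is then that of the planar experiment with a periodic boundary condition.

An ideal Bessel beam carries infinite power. It can be replaced by an exact Maxwell field of finite power that agrees with it over any prescribed length $L$. The error decreases faster than every power of the distance from the ends. For amplitude $a$, the power is (SM~\ref{sm:finite})
\be
P=|a|^2\,[L+O(1)]/k .
\label{eq:PL}
\ee

\emph{Optimal laser power. --}
The choice of $l_j$ in the proof above is wasteful. A better one follows from the ray picture, in which the rays of $\B_{l,q}$ are tangent to a caustic cylinder of radius $|l|/\kappa$ \cite{Berry}. In the plane, the harmonic $\G$ is made by two in-plane waves with
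\be
\p_1-\p_2=\G,\qquad |\p_1|=|\p_2|=k .
\label{eq:p}
\ee
If we replace each by the Bessel beam with $(l_j/R,q_j)\approx\p_j$, then $|l_j|/\kappa_j\approx R$. All beams of the lattice thus share one caustic, and the atoms sit on it.

To compare with every other design, let $\E$ be any monochromatic free-space field of finite power $P$, and define
\begin{align}
I_\G&=\int\! dz\int_0^{2\pi}\!\frac{d\phi}{2\pi}\,|\E(R,\phi,z)|^2e^{-i(M\phi+Qz)},\nonumber\\
\eta(\G,R)&=\sup_{\E}\frac{|I_\G|}{kP}.
\label{eq:eta}
\end{align}
The harmonic $V_\G$ on a long cylinder of length $L$ then costs the power $P\simeq L|V_\G|/(|\alpha|k\eta)$. The upper bounds below also hold for incoherent mixtures, and light outside the occupied length cannot evade them (SM~\ref{sm:window}).

\begin{theorem}\label{th:power}
Fix $\G\neq0,\pm2k\hat{\mathbf z}$, put $\Delta=\min_\pm|\G\pm k\hat{\mathbf z}|$, and let $R\to\infty$ with $M$ an integer. If $|\G|\le2k$, then up to positive constants
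\be
\eta\asymp
\begin{cases}
R^{-2/3}, & \Delta>k,\\
R^{-1/3}, & \Delta=k,\\
R^{-1/2}, & \Delta<k.
\end{cases}
\label{eq:map}
\ee
If $\Delta>k$ and $|\G|<2k$, then more precisely
\be
\eta=\left[\tfrac12b^2+o(1)\right]\left|R^2p_{1\phi}\,p_{2\phi}\right|^{-1/3},
\label{eq:sharp}
\ee
where $b=2^{1/3}\max{\rm Ai}=0.6748\ldots$ and the $\p_j$ solve Eq.~\eqref{eq:p}. One pair of beams \eqref{eq:B} attains each of these asymptotics. If $|\G|=2g>2k$, then for every $R$
\be
\eta\le\exp\left[-R\,(g^2-k^2)^{3/2}/(3g^2)\right].
\label{eq:exp}
\ee
\end{theorem}

The planar diffraction limit $|\G|\le2k$ is therefore the exact threshold on the cylinder. Below it, the lattice beams need a power per unit length of at most order $R^{2/3}$, so the power per site \emph{decreases} as the cylinder widens. Above it, the power grows exponentially. The shell beam is not included in this count. For an azimuthal lattice with $2l$ sites and any fixed spacing larger than $\lambda/2$, Eq.~\eqref{eq:sharp} reads $\eta\simeq\frac12b^2l^{-2/3}$. No other choice of beams, Laguerre-Gauss or otherwise, improves this constant.

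Maximizing a quadratic form of the field at fixed power is an established method for focal spots \cite{Shim}. The Bessel estimates in our proof are of the kind that governs restriction of waves to curved surfaces \cite{BGT}. What we add is the solution for a lattice harmonic on a cylinder.\\

\emph{Artificial magnetic field on a cylinder. --}
For the square lattice, the azimuthal pair confines the atoms radially by itself. The combination $\B_{l,q}-(-1)^l\B_{-l,q}$ is proportional to $e^{iqz}(A\cos l\phi\,\hat{\bm\rho}-C\sin l\phi\,\hat{\bm\phi})$, where $A=lJ_l(x)/x$ and $C=J_l'(x)$. At power $P'$ per unit length it creates
\be
V_\phi=2\alpha kP'\left[A^2\cos^2l\phi+C^2\sin^2l\phi\right].
\label{eq:ring}
\ee
The polarization is everywhere linear and normal to $\hat{\mathbf z}$. With a bias field along $\hat{\mathbf z}$, this pair has no vector light shift, and its tensor shift only rescales $\alpha$.

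For $\alpha<0$ and $l\ge2$, Eq.~\eqref{eq:ring} has $2l$ nondegenerate minima on the circle $\kappa R=x_l$, where $x_l$ is the first maximum of $A$. For $l\geq42$ we prove that they are the global minima (SM~\ref{sm:wells}). Their spacing obeys
\be
d_\phi<\frac{\lambda}{2\sin\theta}\,\frac{j'_{l,1}}{l},\qquad
\frac{j'_{l,1}}{l}\simeq1+0.81\,l^{-2/3},
\ee
where $j'_{l,1}$ is the first zero of $J_l'$. For the values $l=60$ and $\theta=56.5^\circ$ of Ref.~\cite{Lacki}, $d_\phi<0.64\lambda$. The modulation depth around the ring is
\be
D=2|\alpha|kP'(1-l^{-2})A^2(x_l).
\label{eq:depth}
\ee
Here $A(x_l)>0.44\,l^{-1/3}$ for all $l\geq2$, and $A(x_l)\simeq b\,l^{-1/3}$ for large $l$. Since $D=4|V_\G|$, this saturates Eq.~\eqref{eq:sharp}.

As an estimate, take $^{40}$K at $\lambda=1064$~nm, with $|\alpha|\approx1.9\times10^{-36}$~J\,m$^2$/W and recoil energy $E_R\approx2.9\times10^{-30}$~J. For $l=60$, $D=8.5E_R$ and 1000 rings spaced by $\lambda/2$, Eq.~\eqref{eq:depth} gives less than 50~mW in this pair, apart from end corrections.

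A second pair, or an ordinary standing wave, creates the axial lattice of spacing $d_z$. We add a uniform tilt $\hbar\omega$ per ring. Laser-assisted tunnelling \cite{Jaksch,Aidelsburger13,Miyake} is driven by a third pair, whose interference term is proportional to $\cos(s\phi+Qz-\omega t)$ with integer $s$. In the tight-binding and rotating-wave approximations, this gives Eq.~\eqref{eq:H0} with
\be
\Phi_r=\pi s/l
\ee
(SM~\ref{sm:raman}). For $l=60$ and $s=40$, the flux is $2\pi/3$.

The homogeneity does not rely on those approximations. Consider the full three-dimensional Hamiltonian, with any pair interaction that is invariant under translations and under rotations about $\hat{\mathbf z}$. It is unchanged by a rotation through $\pi/l$ combined with the time shift $\Phi_r/\omega$. Up to a constant, it is also unchanged by a translation through $d_z$ combined with the time shift $Qd_z/\omega$. All sites and all plaquettes are therefore equivalent, even with higher bands, longer-range tunnelling and interactions included. Edges can be placed at will with light sheets.\\

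\emph{Flux threading and Hall response. --}
Following Ref.~\cite{Lacki}, we thread the probe flux by rotating the lattice. Multiply each beam amplitude by $e^{-il_j\Theta(t)}$. By Eq.~\eqref{eq:B}, the entire potential rotates rigidly through the angle $\Theta$. In the corotating frame, the Hamiltonian becomes exactly $H-\Omega L_z$, where $\Omega=\dot\Theta$. For atoms of mass $m$ on the shell, the azimuthal kinetic energy is then $(L_z-m\Omega R^2)^2/(2mR^2)$ up to a constant. This corresponds to the flux
\be
\Phi_z=2\pi m\Omega R^2/\hbar ,
\ee
which is the same through every ring. Raising $\Phi_z$ slowly realizes Laughlin's pump on a cylinder of any length.

The pair that drives the tunnelling must rotate too. Otherwise its frequency in the corotating frame is $\omega-s\Omega$, which leaves a residual tilt $\hbar s\Omega$ per ring. For the parameters above and $\Phi_z=14\pi$, this tilt is about $0.1E_R$, larger than typical tunnelling energies.\\

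\emph{Closing the cylinder into a torus. --}
A Bessel beam is a coherent sum of focal spots along a line. We now distribute these spots around a circle of radius $R_0$, and let $z=R_0\varphi$ be the arc length along it.

\begin{theorem}\label{th:torus}
Fix $R$, the beams of Theorem~\ref{th:roll} and the shell beam, with bounded amplitudes. Let $R_0\to\infty$ through values for which every $QR_0$ is an integer. For any $\epsilon>0$, each beam can be replaced by a free-space Maxwell field of finite power with the following property. Within distance $2R$ of the circle, the total potential differs from that of the straight cylinder by $O(R_0^{-1+\epsilon})$. The same holds for any fixed number of spatial derivatives.
\end{theorem}

The proof is in SM~\ref{sm:torus}. The metric of the torus itself differs from the flat one at order $R/R_0$, so the optical error is almost as small as the geometric one. Schemes that need no tilt carry over to the torus. These include the superlattice Hofstadter model of Ref.~\cite{Aidelsburger15} and the shaken honeycomb lattice of Ref.~\cite{Jotzu}, with the shaking written as a moving potential. Unlike the tori of Refs.~\cite{Budich,Kim}, the result has no seams and needs no layer-selective couplings. It is, however, an asymptotic statement about slender tori, and the design of Ref.~\cite{Kim} is more compact.\\

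\emph{Outlook. --}
Our theorems concern the optical potential. The reduction to Eq.~\eqref{eq:H0} uses the same approximations as planar experiments, and we make no new claim about the interacting ground state. We have not analyzed lens aberrations or the loading of a single shell. Since each circular component in Eq.~\eqref{eq:B} is a single harmonic, a natural next step is to roll up spin-dependent lattices as well.

\section*{Supplementary material}

We first collect the properties of the light fields. We then prove Theorem~\ref{th:power}, derive the tight-binding model, and prove Theorem~\ref{th:torus}.

\section{Properties of the fields}

\subsection{Bessel expansion and power}

A monochromatic free-space field of finite power has the form
\be
\E(\rr)=\int_{S^2}\mathbf F(\n)\,e^{ik\n\cdot\rr}\,d\n ,\qquad \n\cdot\mathbf F=0 .
\label{eq:herglotz}
\ee
Its incoming far field has amplitude $2\pi|\mathbf F|/(kr)$, so $P=(2\pi/k)^2\int|\mathbf F|^2d\n$. Parametrize $\n$ by $\zeta=n_z=q/k$ and its azimuth $\vartheta$, so that $d\n=d\zeta\,d\vartheta$. Expand each component of $\mathbf F$ in the basis $\mathbf e_+,\mathbf e_-,\hat{\mathbf z}$ as $F_\sigma=\sum_nF_{\sigma n}(\zeta)e^{in\vartheta}$. With $a_{\sigma n}=2\pi i^nF_{\sigma n}/k$, the $\vartheta$ integral and Parseval's identity give
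\begin{align}
E_\sigma&=\sum_n\int_{-k}^k\!dq\,a_{\sigma n}(q)J_n(\kappa\rho)e^{in\phi+iqz},
\label{eq:expand}\\
kP&=2\pi\sum_{\sigma,n}\int_{-k}^k\!dq\,|a_{\sigma n}(q)|^2 .
\label{eq:parseval}
\end{align}

\subsection{Beams of finite length}\label{sm:finite}

We shape the axial profile through the spectrum in $q$, as in Ref.~\cite{Cizmar}. Let $\chi$ be real, smooth, compactly supported in $(-k,k)$ and even about $q$, with $\chi(q)=1/2\pi$. The field
\be
\mathbf u=\int dq'\,\chi(q')\,\B_{l,q'}
\label{eq:u}
\ee
is a single focal spot. Its amplitude $\mathbf F$ is proportional to $\chi(k\zeta)e^{il\vartheta}\hat{\bm\vartheta}$. For bounded $\rho$, integration by parts in $q'$ shows that $\mathbf u$ decays faster than every power of $|z|$. Define
\begin{align}
\E_L(\rr)&=\int_{-L/2}^{L/2}dz'\,e^{iqz'}\mathbf u(\rr-z'\hat{\mathbf z})\nonumber\\
&=\int dq'\,\chi(q')\frac{2\sin[(q'-q)L/2]}{q'-q}\,\B_{l,q'} .
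\end{align}
Fourier inversion gives $\E_\infty=\B_{l,q}$. Let $Z\ge1$ be the distance from the nearer end. For bounded $\rho$ and every $N$, the decay of $\mathbf u$ gives $\E_L=\B_{l,q}+O(Z^{-N})$ for $|z|<L/2$ and $\E_L=O(Z^{-N})$ for $|z|>L/2$, uniformly in $L$.

Now insert $\E_L$ in Eq.~\eqref{eq:parseval}. We have $\chi^2(q')=(2\pi)^{-2}+O((q'-q)^2)$ and $\int4y^{-2}\sin^2(yL/2)\,dy=2\pi L$. Hence $kP=L+O(1)$, which is Eq.~\eqref{eq:PL}.

The powers of the two beams of a pair add. This is automatic if $l_1\ne l_2$, and otherwise we give their functions $\chi$ disjoint supports. A pair with $|a_1|=|a_2|=1$ thus has $kP=2L+O(1)$ and $|I_\G|=L|w(R)|+O(1)$. Letting $L\to\infty$,
\be
\eta\ge|w(R)|/2 .
\label{eq:lower}
\ee

\subsection{Wells of the azimuthal lattice}\label{sm:wells}

Let $l\geq2$ and $j'=j'_{l,1}>l$. In terms of the positive zeros $j_{l,n}$ of $J_l$,
\be
\frac{xJ_l'}{J_l}=l-\sum_n\frac{2x^2}{j_{l,n}^2-x^2}.
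\ee
On $(0,j']$ this function falls from $l$ to $0$ with negative derivative. It follows that $0\le C<A$ there. Since $xA'/A=xJ_l'/J_l-1$, the function $A$ has a single, nondegenerate maximum $x_l<j'$, at which $C=A/l$. This proves the existence of the wells and Eq.~\eqref{eq:depth}. Also
\be
A(x_l)\ge J_l(l)\ge J_1(1)\,l^{-1/3}>0.44\,l^{-1/3},
\ee
because $l^{1/3}J_l(l)$ increases with $l$ (Ref.~\cite{Watson}, \S8.54). The successive maxima of $|J_l|$ decrease, so $|A(x)|\le A(j')<A(x_l)$ for $x\ge j'$. Equations \eqref{eq:landau} and \eqref{eq:airy} below then give $A(x_l)\simeq b\,l^{-1/3}$.

It remains to bound $C$ for $x\ge j'$. Put $y=\sqrt x\,J_l$ and $\mu=l^2-1/4$. By Bessel's equation, $y'^2+(1-\mu/x^2)y^2$ has derivative $2\mu y^2/x^3\geq0$, and it tends to $2/\pi$. Hence $|y'|\le\sqrt{2/\pi}$ for $x\ge l$. Using Eq.~\eqref{eq:landau},
\be
|C|\le\sqrt{\frac{2}{\pi x}}+\frac{|J_l|}{2x}\le\frac{0.798}{l^{1/2}}+\frac{0.338}{l^{4/3}} .
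\ee
For $l\ge42$ this is smaller than $0.44\,l^{-1/3}$. The wells at $x_l$ are then the only global minima of Eq.~\eqref{eq:ring}.

\section{Proof of Theorem~\ref{th:power}}

\subsection{Bessel estimates}

Besides $|J_n|\le1$, we use the following published bounds for integer $n$ and $x>0$:
\begin{align}
|J_n(x)|&\le\min\{b|n|^{-1/3},\,0.786\,x^{-1/3}\},\label{eq:landau}\\
|J_n(x)|&\le\sqrt{2/\pi}\,(x^2-n^2)^{-1/4},\quad x>|n|,\label{eq:watson}\\
|J_n(x)|&\le e^{-|n|(\operatorname{artanh}v-v)}\le e^{-|n|v^3/3},\quad x<|n|.\label{eq:kapteyn}
\end{align}
In the last line, $v=\sqrt{1-x^2/n^2}$. These bounds are due to Landau \cite{Landau}, Watson (Ref.~\cite{Watson}, \S13.74) and Kapteyn \cite{DLMF}, respectively. We also use the transition formula \cite{DLMF}, for bounded $\tau$,
\be
J_n(n+\tau n^{1/3})=(2/n)^{1/3}{\rm Ai}(-2^{1/3}\tau)+O(1/n).
\label{eq:airy}
\ee
Its leading term takes its largest value $b\,n^{-1/3}$ at $\tau_0=0.8086\ldots$

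Label the modes of Eq.~\eqref{eq:expand} by $\p=(n/R,q)$, and write $\cJ(\p)=J_n(x)$ with $x=\kappa R$. Then
\be
x^2-n^2=R^2(k^2-|\p|^2).
\label{eq:key}
\ee
We call $|\p|=k$ the \emph{light circle} and $\pm k\hat{\mathbf z}$ its \emph{poles}. For fixed $\delta>0$, the following estimates hold uniformly in $\p$.

(i) If $\p$ is at least $\delta$ from both poles, then $\cJ=O(R^{-1/3})$. Indeed, $|n|/R$ or $\kappa$ is bounded below, and Eq.~\eqref{eq:landau} applies.

(ii) If $|\p|\ge g>k$, then $|\cJ|$ is at most the right side of Eq.~\eqref{eq:exp}. To see this, put $Y^2=n^2-x^2\ge R^2(g^2-k^2)$. The exponent in Eq.~\eqref{eq:kapteyn} satisfies $|n|v^3=Y^3/n^2\ge Y^3/(Y^2+k^2R^2)$, and the last expression increases with $Y$.

(iii) If $\p$ is at least $\delta$ from the light circle, then $\cJ=O(R^{-1/2})$, by Eq.~\eqref{eq:watson} and (ii).

\subsection{Upper bounds}\label{sm:upper}

Inserting Eq.~\eqref{eq:expand} in Eq.~\eqref{eq:eta} gives
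\be
I_\G=2\pi\sum_{\sigma,n}\int dq\;a_\sigma(\p+\G)\,a^*_\sigma(\p)\,\cJ(\p+\G)\cJ(\p).
\label{eq:form}
\ee
Call $(\p+\G,\p)$ a \emph{link}, with weight $|\cJ(\p+\G)\cJ(\p)|$. By the Cauchy-Schwarz inequality and Eq.~\eqref{eq:parseval}, any set of links contributes at most $kP$ times its largest weight.

If $|\G|=2g>2k$, one end of every link has length at least $g$. Then (ii) proves Eq.~\eqref{eq:exp}.

Now let $|\G|\le2k$, and take $\delta$ small. Links with both ends at least $\delta$ from the poles have weight $O(R^{-2/3})$, by (i). If one end is within $\delta$ of a pole, we bound its factor by $1$. The other end is then within $\delta$ of one of the points $\pm\G\pm k\hat{\mathbf z}$. Their lengths are $\Delta$ and $\max_\pm|\G\pm k\hat{\mathbf z}|$, and the latter exceeds $k$. There are three cases.

If $\Delta>k$, this end lies outside the light circle, and the weight is exponentially small by (ii). If $\Delta<k$, it lies away from the light circle, and the weight is $O(R^{-1/2})$ by (iii). If $\Delta=k$, it lies away from the poles, since $\G\ne0,\pm2k\hat{\mathbf z}$, and the weight is $O(R^{-1/3})$ by (i). This proves the upper bounds in Eq.~\eqref{eq:map}.

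For the constant, let $\Delta>k$ and $|\G|<2k$. Neither $\p_j$ is a pole, so $p_{j\phi}\neq0$. Fix a small $\delta'>0$. Links near a pole are exponentially small, as above. Among the others, those with an end at least $\delta'$ from the light circle have weight $O(R^{-5/6})$, by (i) and (iii).

As $\delta'\to0$, the remaining links approach the only two solutions of Eq.~\eqref{eq:p}, namely $(\p_1,\p_2)$ and $(-\p_2,-\p_1)$. By Eq.~\eqref{eq:landau}, their weight is at most $b^2|R^2p_{1\phi}p_{2\phi}|^{-1/3}$, times a factor that tends to $1$ with $\delta'$. Their first ends lie near $\{\p_1,-\p_2\}$ and their second ends near $\{\p_2,-\p_1\}$. These two sets are disjoint. The inequality $|aa'|\le(|a|^2+|a'|^2)/2$ therefore counts each amplitude at most once, which supplies the factor $1/2$. Letting $R\to\infty$ and then $\delta'\to0$ proves the upper bound in Eq.~\eqref{eq:sharp}.

\subsection{Beams that attain the bounds}

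By Eq.~\eqref{eq:lower}, it suffices to find pairs with large $|w(R)|$. Write $x_j=\kappa_jR$, and recall that $J_{-n}=(-1)^nJ_n$.

\emph{Case $\Delta>k$.} For $|\G|<2k$, the two circles defining Eq.~\eqref{eq:p} cross transversally. We can therefore find $\p_j'\to\p_j$ with $\p_1'-\p_2'=\G$ and
\be
k^2-|\p_j'|^2=2\tau_0|p_{j\phi}|^{4/3}R^{-2/3}.
\ee
Let $q_j=p'_{jz}$, let $l_1$ be the integer nearest to $Rp'_{1\phi}$, and let $l_2=l_1-M$. Equation~\eqref{eq:key} gives $x_j=|l_j|+[\tau_0+o(1)]|l_j|^{1/3}$. By Eq.~\eqref{eq:airy}, $J_{l_j+1}(x_j)$ and $J_{l_j-1}(x_j)$ have the same sign, and both have modulus $[b+o(1)]|l_j|^{-1/3}$. Hence $|w(R)|=[b^2+o(1)]|l_1l_2|^{-1/3}$, which completes Eq.~\eqref{eq:sharp}. For $|\G|=2k$, take $\p_1'=-\p_2'=\G/2$. The same computation applies with $b$ replaced by $2^{1/3}{\rm Ai}(0)>0$.

\emph{Cases $\Delta\le k$.} Replacing $\G$ by $-\G$ if necessary, assume $|\G+k\hat{\mathbf z}|\le k$, so that $|Q+k|<k$. We make the second beam nearly axial. Fix a small $\xi>0$ and set $x_2=\xi$, so that $q_2=k-O(R^{-2})$. Take $l_2=j+1$ with $j\in\{0,1\}$, and set $l_1=M+l_2$ and $q_1=q_2+Q$. Then $x_1=R\sqrt{k^2-(Q+k)^2}+O(1/R)$, and
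\be
2w(R)=J_j(\xi)J_{M+j}(x_1)+J_{j+2}(\xi)J_{M+j+2}(x_1).
\label{eq:axial}
\ee
If $\Delta=k$, then $x_1=|M|+o(1)$. By Eq.~\eqref{eq:airy}, both terms for $j=0$ have the same sign and are of order $R^{-1/3}$.

If $\Delta<k$, then $M/x_1\to\cos\beta$ with $0<\beta<\pi$. For fixed $j$, Debye's formula \cite{DLMF} gives
\be
J_{M+j}(x_1)=\sqrt{\frac{2}{\pi x_1\sin\beta}}\,[\cos(\gamma-j\beta)+o(1)],
\ee
where $\gamma$ depends on $R$ but not on $j$. Since $\sin\beta\le|\cos\gamma|+|\cos(\gamma-\beta)|$, the cosine has modulus at least $\frac12\sin\beta$ for $j=0$ or for $j=1$. For that $j$, the second term of Eq.~\eqref{eq:axial} is smaller than the first by a factor $O(\xi^2)$. Hence $|w(R)|$ is of order $R^{-1/2}$. This completes the proof. \hfill$\square$

\subsection{Finite windows and incoherent beams}\label{sm:window}

The integral in Eq.~\eqref{eq:eta} runs over all $z$, whereas the atoms occupy a finite length. Let $h$ be smooth and supported in $[-\frac12,\frac12]$, with $0\le h\le1$, and insert $h^2(z/L)$ in that integral. We show that, at fixed $R$, the upper bounds still hold up to $o(1)$ as $L\to\infty$.

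Extend $\cJ$ continuously to $|q|>k$. For $n\neq0$ set it to zero, and for $n=0$ taper it to zero over a short interval next to each pole. This leaves the estimates of Sec.~\ref{sm:upper} unchanged. The extension is uniformly continuous in $q$, uniformly in $n$, because $|J_n'|\le1$.

In the $q$ representation, multiplication by $h(z/L)$ is a superposition of shifts by $y/L$, weighted by the integrable Fourier transform $\hat h(y)$. Its commutator with $\cJ$ therefore has norm at most
\be
\int dy\,|\hat h(y)|\,\sup_{n,q}|\cJ(n,q+y/L)-\cJ(n,q)|,
\ee
which tends to zero as $L\to\infty$. Up to $o(1)kP$, the windowed integral is thus Eq.~\eqref{eq:form} with the amplitudes $a$ replaced by $ha$. This replacement does not increase their norm, so the same bounds apply. Taking $\int h^2$ close to $1$ gives the stated power for a lattice of length $L$, whatever the field does elsewhere. For mutually incoherent fields, both $I_\G$ and $P$ add, so the bounds hold for the total power.

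\section{Laser-assisted tunnelling}\label{sm:raman}

This is the standard calculation of Refs.~\cite{Aidelsburger13,Miyake}, applied to the cylinder. By symmetry, the lowest Wannier orbitals can be chosen as rotated and translated copies of one orbital. The bare tunnelling energies $t^0_\phi$ and $t^0_z$, and the modulation amplitude $K$, are then the same everywhere. Up to a common time origin, the on-site energies are
\be
n\hbar\omega+K\cos(\omega t-\theta_{jn}),\qquad\theta_{jn}=\Phi_rj+Qd_zn .
\ee
We remove them with the phases $\Lambda_{jn}=n\omega t+(K/\hbar\omega)\sin(\omega t-\theta_{jn})$. Each hopping term acquires the difference of the phases at its two ends. Averaging over a period gives
\begin{align}
\overline{e^{i(\Lambda_{j+1,n}-\Lambda_{jn})}}&=J_0\!\left(\tfrac{2K}{\hbar\omega}\sin\tfrac{\Phi_r}{2}\right),\\
\overline{e^{i(\Lambda_{j,n+1}-\Lambda_{jn})}}&=-i\,e^{i(\theta_{jn}+Qd_z/2)}J_1\!\left(\tfrac{2K}{\hbar\omega}\sin\tfrac{Qd_z}{2}\right).\nonumber
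\end{align}
Phases on axial bonds that depend only on $n$ can be gauged away. For $\hbar\omega\gg t^0_\phi,t^0_z$, we obtain Eq.~\eqref{eq:H0}. The amplitudes $t_\phi$ and $t_z$ are the bare ones multiplied by these two Bessel factors. The phase $e^{i\Phi_rj}$ is single valued, since $2l\Phi_r=2\pi s$.

\section{Proof of Theorem~\ref{th:torus}}\label{sm:torus}

\subsection{Construction}

Let the circle pass through the origin with tangent $\hat{\mathbf z}$ and center $\mathbf c=-R_0\hat{\mathbf x}$. Let $O_\varphi$ be the rotation that takes $\hat{\mathbf x}$ to $\cos\varphi\,\hat{\mathbf x}+\sin\varphi\,\hat{\mathbf z}$ and fixes $\hat{\mathbf y}$.

For a beam $\B_{l,q}$, let $\mathbf F$ be the amplitude of the spot \eqref{eq:u}. It is smooth and vanishes near $\n=\pm\hat{\mathbf z}$. We cut two notches in it, to block the rays that lie in the plane of the circle:
\be
\tilde{\mathbf F}=\left[1-\psi\!\left(\frac{\vartheta}{\delta}\right)-\psi\!\left(\frac{\vartheta-\pi}{\delta}\right)\right]\mathbf F .
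\ee
Here $\psi$ is smooth, compactly supported and equal to $1$ near $0$, with $\int y^j\psi(y)\,dy=0$ for $0\le j<N$. The $C^4$ norm of $\tilde{\mathbf F}$ is $O(\delta^{-4})$.

Let $\tilde{\mathbf u}$ be the field \eqref{eq:herglotz} with amplitude $\tilde{\mathbf F}$. Choose an integer $\nu$ with $|\nu-qR_0|\le1$, such that $\nu_1-\nu_2=QR_0$ within each pair. Define
\be
\mathbf T(\rr)=R_0\oint d\varphi\,e^{i\nu\varphi}\,O_\varphi\tilde{\mathbf u}\big(\mathbf c+O_\varphi^{-1}(\rr-\mathbf c)\big).
\ee
This is a superposition of rigidly moved Maxwell fields over a compact range. It is therefore a Maxwell field of finite power. It also satisfies
\be
\mathbf T\big(\mathbf c+O_\varphi(\rr-\mathbf c)\big)=e^{i\nu\varphi}O_\varphi\mathbf T(\rr).
\ee
The intensity of each beam is thus independent of $\varphi$. The interference term of a pair varies exactly as $e^{iQR_0\varphi}=e^{iQz}$, just as on the straight cylinder. It suffices to prove that $\mathbf T=\B_{l,q}+O(R_0^{-1+\epsilon})$ on the cross section through the origin, together with derivatives.

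\subsection{Stationary phase}

Inserting Eq.~\eqref{eq:herglotz} gives
\begin{align}
\mathbf T&=R_0\!\int\! d\varphi\,d\n\;e^{iR_0S}\,e^{i(\nu-qR_0)\varphi}e^{ik(O_\varphi\n)\cdot\rr}\,O_\varphi\tilde{\mathbf F}(\n),\nonumber\\
S&=q\varphi+k\left[n_x(\cos\varphi-1)-n_z\sin\varphi\right].
\end{align}
The integrand is periodic in $\varphi$. We split it smoothly into a part near $\varphi=0$ and a remainder.

We use the stationary phase theorem in the following form \cite{Hormander}. For a fixed smooth phase with nondegenerate critical points, the integral equals the first two terms of its expansion, up to $O(R_0^{-2})$ times the $C^4$ norm of the amplitude. These terms involve only the amplitude and its first two derivatives at the critical points.

\emph{Away from $\varphi=0$.} For $0<\varphi<2\pi$, $S$ is a nonconstant affine function of $\n$. Its critical points on the sphere are $\n=\pm(\sin\frac\varphi2,0,\cos\frac\varphi2)$, and they are nondegenerate. At these points $S=q\varphi\mp2k\sin\frac\varphi2$. This function is stationary at $\cos\frac\varphi2=\pm q/k$, with second derivative $\pm\frac k2\sin\frac\varphi2\ne0$. The full integral therefore has two nondegenerate critical points in this region. Both have $n_y=0$, so $\tilde{\mathbf F}$ vanishes in a neighborhood of each. Including the prefactor $R_0$, this part is $O(\delta^{-4}/R_0)$.

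\emph{Near $\varphi=0$.} Fix $\vartheta$ and integrate over $(\varphi,\zeta)$. We have
\be
\partial_\zeta S=-k\sin\varphi\left[1+(\partial_\zeta n_x)\tan\tfrac\varphi2\right],
\ee
and $\partial_\zeta n_x$ is bounded on the support of $\tilde{\mathbf F}$. For small $|\varphi|$, the only critical point is therefore $(\varphi,\zeta)=(0,q/k)$. There $S=0$, and the Hessian has determinant $-k^2$ and signature zero. Uniformly for bounded $\rr$, we obtain
\be
\mathbf T=\frac{2\pi}{k}\int d\vartheta\,\tilde{\mathbf F}(\n)\,e^{ik\n\cdot\rr}\Big|_{\zeta=q/k}+O(\delta^{-4}/R_0).
\ee
With $\mathbf F$ in place of $\tilde{\mathbf F}$, the leading term equals $\int dz'e^{iqz'}\mathbf u(\rr-z'\hat{\mathbf z})=\B_{l,q}$. By Taylor's theorem and the vanishing moments of $\psi$, the notches change it by $O(\delta^N)$.

Choosing $\delta=R_0^{-1/N}$ gives the total error $O(R_0^{-1+4/N})$, and we take $N\ge4/\epsilon$. Derivatives in $\rr$ only multiply the amplitude by smooth bounded factors, so they obey the same estimate. Summing the potentials of the finitely many pairs and of the shell beam proves the theorem. \hfill$\square$

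\end{document}
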